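\documentclass[12pt,oneside]{amsart}
\usepackage{mathrsfs,amssymb,array}
\numberwithin{equation}{section}
\newcommand{\muu}{{\boldsymbol{\mu}}}
\newcommand{\B}{{\mathbf B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\JJJ}{\mathscr{J}}
\newcommand{\QQQ}{\mathscr{Q}}
\newcommand{\LLL}{\mathscr{L}}
\newcommand{\GGG}{\mathscr{G}}
\newcommand{\III}{\mathscr{I}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\Bs}{\operatorname{Bs}}
\renewcommand\labelenumi{(\roman{enumi})}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{discussion}[equation]{}
\newtheorem*{warning}{Warning}

\title{Baskets of del Pezzo bundles along multiple fibers}
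\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the whole basket of a terminal del Pezzo bundle along a
fiber of multiplicity $\ge3$, and we prove Reid's general elephant
conjecture near such a fiber. In multiplicity $2$ the baskets are
unbounded. In each of the multiplicities $5$ and $6$ there is exactly
one germ. In particular, a conjecture of Mori and Prokhorov holds.
\end{abstract}
\maketitle

\section{Introduction}
We work over $\CC$. A \emph{del Pezzo bundle} is a projective
contraction $f\colon X\to Z$ of a terminal threefold onto a smooth curve
with $-K_X$ relatively ample. Neither $\QQ$-factoriality nor a condition
on the Picard number is imposed. Write a fiber as $f^*(o)=m_oF_o$, where
the \emph{multiplicity} $m_o$ is the greatest common divisor of its
coefficients. Let $\B$ be the basket of $X$ along $F_o$, let
$\B(F_o)\subset\B$ be the part at which $F_o$ is not Cartier, and let
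$d$ be the degree of a general fiber.

Mori and Prokhorov \cite[Theorem 1.1]{MP} proved that $m_o\le6$ and
listed the possibilities for $\B(F_o)$. Those with $m_o\ge3$ are recalled
in Table \ref{table}. Their Riemann--Roch computation does not detect
the points at which $F_o$ is Cartier, so it leaves $\B$ undetermined.
They conjectured that for $m_o\ge5$ the bundle is a cyclic quotient of a
Gorenstein one \cite[Conjecture 6.2]{MP}. We prove the following.

\begin{theorem}\label{main}
Let $f\colon X\to Z$ be a del Pezzo bundle with a fiber $f^*(o)=m_oF_o$
of multiplicity $m_o\ge3$. Then the following hold over a neighborhood
of $o$.
\begin{enumerate}
\item $\B=\B(F_o)$. Thus the whole basket is one of
\[
(2,3,6),\quad(5,5),\quad(2,4,4),\quad(3,3,3),\quad(3,6),\quad(9).
\]
\item A general member of $|-K_X|$ is a normal surface with Du Val
singularities.
\item If the fiber is regular, then $F_o$ is a prime divisor and $f$ is
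the quotient of a Gorenstein del Pezzo bundle by $\muu_{m_o}$ acting
freely outside a finite set. If $m_o\ge4$, then $F_o$ is a del Pezzo
surface with Du Val singularities.
\item For $m_o=5$ and for $m_o=6$ the analytic germ of $f$ along $F_o$
is unique. It is $(S\times\CC)/\muu_{m_o}\to\CC/\muu_{m_o}$, where $S$
is the smooth del Pezzo surface of degree $m_o$.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\caption{The types with $m_o\ge3$ in \cite{MP}. Here $F_o\sim qK_X$ near
each point $\frac1r(1,-1,b)$ of $\B(F_o)$. The first four types are
called \emph{regular}, the last two \emph{irregular}.}
\label{table}
\begin{tabular}{|l|c|l|l|l|}
\hline
type&$m_o$&$\B(F_o)$&local data&$d$\\ \hline\hline
$I_{2,3,6}$&6&$(2,3,6)$&$q=-1$&6\\
$I_{5,5}$&5&$(5,5)$&$q=-1$,\ \ $5\mid b_1^2+b_2^2$&5\\
$I_{2,4,4}$&4&$(2,4,4)$&$q=-1$&4, 8\\
$I_{3,3,3}$&3&$(3,3,3)$&$q=-1$&3, 6, 9\\ \hline
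$I_{3,6}$&3&$(3,6)$&$q=-2$&3, 6, 9\\
$I_9$&3&$(9)$&$(q,b)=(3,\pm2),\ (6,\pm4)$&$\equiv q/3\bmod3$\\ \hline
\end{tabular}
\end{table}

\begin{warning}
The range $m_o\ge3$ in (i) is optimal. For $m_o=2$ the equality
$\B=\B(F_o)$ can fail \cite[Example 5.6]{MP}, and in fact infinitely
many baskets occur (Example \ref{ex-two}). We do not classify them, and
we do not prove (ii) for $m_o\le2$. Ampleness of $-K_X$ along $F_o$,
which \cite[Theorem 1.1]{MP} does not require, cannot be dropped from (i)
(Example \ref{ex-weak}).
\end{warning}

The conjecture of Mori and Prokhorov is the case $m_o\ge5$ of (iii). In
\cite[\S6]{MP} it is deduced from (ii), and it is treated when $F_o$ is
log terminal. Assertion (ii) is a case of Reid's general elephant
conjecture. For del Pezzo bundles this was known near reduced normal
fibers with quotient singularities \cite{HP}, \cite[Theorem 1.2]{Pr15};
see also the survey \cite[\S5]{Pr21}.

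Our starting point is an observation from \cite[\S2]{MP}: after a cyclic
base change, log canonical centers contain fixed points. We use it to
reduce the construction of good anticanonical divisors to the points of
$\B(F_o)$. There the required sections come from comparing the Euler
characteristics of the twists $-K_X+jF_o$. We also borrow the use of
Kodaira's fibers from \cite[\S6]{MP} and the estimates for conormal
sheaves from \cite[\S2]{Mo88}. The common tools are set up in
\S\S\ref{s-prelim}--\ref{s-prep}. Assertions (i)--(iii) are proved in
\S\S\ref{s-reg}--\ref{s-irr}. The examples are in \S\ref{s-ex}, and (iv)
is proved in \S\ref{s-56}.

\section{Preliminaries}\label{s-prelim}
\begin{discussion}\textbf{Notation.}
Except in \S\ref{s-ex} we assume $m:=m_o\ge3$. Put
\[
F:=F_o,\qquad H:=-K_X,\qquad L:=H-F,\qquad G:=\muu_m.
\]
We take $Z$ affine and shrink it freely. Thus $f$ is smooth off $F$, and
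$mF$ is the divisor of a parameter $t$ on $Z$. General members of linear
systems are taken in a finite-dimensional space of sections that
generates the $\OOO(Z)$-module of all sections. For an effective divisor
$V$ put $\OOO_V(D):=\OOO_X(D)/\OOO_X(D-V)$. This sheaf is
Cohen--Macaulay if $D$ and $V$ are $\QQ$-Cartier \cite[5.25]{KM}.

Let $\pi\colon X'\to X=X'/G$ be the normalized base change $t=s^m$
\cite[\S2]{MP}. Then $X'\to Z'$ is a del Pezzo bundle with fiber
$F'=\pi^*F=\{s=0\}$. A prime will denote the preimage under $\pi$. We
call a point of $F$
\begin{itemize}
\item \emph{special} if $F$ is not Cartier there;
\item \emph{fixed} if its preimage is a fixed point of $G$;
\item \emph{extra} if it is non-Gorenstein on $X$ but not special.
\end{itemize}
The cover $\pi$ is \'etale outside the special points, which are finite
in number. If $F$ is regular, then $L$ is Cartier at the special points.
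\end{discussion}

\begin{discussion}\textbf{Terminal points \cite{Mo85}, \cite{Re}.}
\label{terminal}
The index-one cover of a terminal point of index $r\ge3$ is smooth or is
a hypersurface singularity. For a suitable generator of $\muu_r$, the
weights on its tangent space are $(1,-1,b)$ or $(1,-1,b,0)$ with
$\gcd(b,r)=1$, or $(1,1,3,2)$ in the case $cAx/4$. The basket consists
of copies of one quotient singularity, except for $cAx/4$, where it is
$(4,2,\dots,2)$. It has a single element only for cyclic quotient
points. At a special point of index $4$ we have $F\sim-K_X$. Hence
Theorem \ref{main}(i) amounts to saying that there are no extra points.
\end{discussion}

\begin{discussion}\textbf{Multiplier modules.}
Let $A(v)$ be the log discrepancy of a divisorial valuation $v$ with
respect to $X$. Let $B\ge0$ be a $\QQ$-divisor and $D$ an integral
divisor, both $\QQ$-Cartier. Let $\JJJ(B;D)\subset\OOO_X(D)$ be the
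sheaf of sections $\sigma$ such that
\[
v(\sigma)+A(v)>v(B)\quad\text{for all }v,
\]
where $v(\sigma)$ is the order of the zero divisor of $\sigma$. On a log
resolution $\mu\colon\tilde X\to X$ it equals
$\mu_*\OOO(K_{\tilde X}+\lceil\mu^*(D-K_X-B)\rceil)$. By
Kawamata--Viehweg vanishing it has no higher cohomology when $D-K_X-B$
is nef and big over $Z$. The quotient $\QQQ(B;D):=\OOO_X(D)/\JJJ(B;D)$
is supported in the non-klt locus $\Nklt(X,B)$.

We call $B$ \emph{admissible} if $B\equiv cH$ over $Z$ with $c<1$ and
$\Nklt(X,B)\subset F$. For such $B$, and for $D=jF$ or $D=H+jF$,
\begin{equation}\label{vanish}
H^{i}(\QQQ(B;D))=0\ \ (i>0),\qquad
H^0(X,D)\twoheadrightarrow H^0(\QQQ(B;D)).
\end{equation}
The same holds on $X'$.
\end{discussion}

\begin{discussion}\textbf{Surfaces.}\label{surfaces}
Let $S$ be a normal projective surface.

(a) If $D$ is a nef and big Weil divisor, then $H^i(S,K_S+D)=0$ for
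$i>0$, and dually $H^1(S,-D)=0$ \cite[Theorem 5.1]{Sa}.

(b) Suppose that $\Delta\ge0$, that $K_S+\Delta\sim_\QQ0$, and that
$\Nklt(S,\Delta)$ is disconnected. Then the pair is lc and has exactly
two lc places. In particular, $\Nklt(S,\Delta)$ has two connected
components. See \cite[6.9]{Sh}, \cite[Theorem 1.2]{Bi} and
\cite[4.37]{Ko}.
\end{discussion}

\begin{discussion}\textbf{The Lefschetz formula.}\label{lefschetz}
Let $\mathscr F$ be a coherent $G$-sheaf on a projective $G$-scheme, and
view $\chi(\mathscr F)$ as a virtual representation. An element of $G$
without fixed points has trace zero on $\chi(\mathscr F)$ \cite{BFQ}.

Suppose that $\mathscr F_1$ and $\mathscr F_2$ are $G$-isomorphic on an
open set containing all points with nontrivial stabilizer. Then
$\chi(\mathscr F_1)-\chi(\mathscr F_2)$ is an integral multiple of the
regular representation $R$. Indeed, their classes in the Grothendieck
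group differ by a class supported on a closed set where $G$ acts freely.
\end{discussion}

\begin{discussion}\textbf{Curves.}
Let $W\subset F$ be a smooth complete curve. Denote by $\LLL(D)$ the
line bundle $\OOO_X(D)\otimes\OOO_W/\text{torsion}$. The \emph{order} at
$x\in W$ of a local section of $\OOO_X(D)$ is the local intersection
number of its zero divisor with $W$. It is $\infty$ if the section
vanishes on $W$. Let $w_x(D)$ be the least order of a local section.
Then
\begin{equation}\label{degree}
\deg\LLL(D)=D\cdot W-\sum_xw_x(D),
\end{equation}
and $w_x(D)>0$ exactly when $D$ is not Cartier at $x$.
\end{discussion}

\section{Preparations}\label{s-prep}
\begin{lemma}\label{fixed}
Let $B$ be admissible and let $N:=\Nklt(X,B)$ be nonempty. Then $N$ is
connected and contains a fixed point. If $F$ is regular, then
$N\not\subset\Bs|L|$.
\end{lemma}
\begin{proof}
Connectedness follows from \eqref{vanish} with $D=0$. For the other
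assertions we may scale $B$ down so that $(X,B)$ is lc but not klt. Then
$\QQQ(B';0)=\OOO_{N'}$ is reduced. By \eqref{vanish},
$\chi(\OOO_{N'})$ is the trivial representation $\mathbf1$. So a
generator of $G$ has a fixed point on $N'$.

If $F$ is regular, then \ref{lefschetz} and \eqref{vanish} give
$H^0(\QQQ(B';L'))=\mathbf1+kR$. Here $k\ge0$, since $k$ is the
multiplicity of a nontrivial character. Hence some invariant section of
$L'$ is not in $\JJJ(B';L')$. As the pair is lc, this section does not
vanish on all of $N'$.
\end{proof}

Let $T\in|H+jF|$ be smooth over $Z\setminus\{o\}$; a general member has
this property after shrinking $Z$. Let $N(T)$ be the union of the
centers in $F$ of the valuations $v$ with $v(T)\ge A(v)$. We call $T$
\emph{good} if $N(T)=\varnothing$. This means that $(X,T)$ is plt and
$T$ has no component in $F$. In that case $T'$ is a normal surface with
Du Val singularities and $K_{T'}\sim0$. If $j=0$, the same is true of
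$T$.

\begin{corollary}\label{good}
If $T$ is not good, then $N(T)$ contains a fixed point. If $F$ is
regular, then a general $C\in|L|$ is good.
\end{corollary}
\begin{proof}
For $0<\epsilon\ll\delta\ll1$ the divisor $(1-\epsilon)T+\delta F$ is
admissible, and its non-klt locus is $N(T)$. By Bertini's theorem
$N(C)\subset\Bs|L|$. Apply Lemma \ref{fixed}.
\end{proof}

\begin{lemma}\label{kodaira}
Let $T\in|H+jF|$ be good, and let $\tilde T\to T'$ be the minimal
resolution. If $X$ has an extra point, then one of the following holds.
\begin{itemize}
\item[(a)] $T'\cap F'$ is a reduced cycle of rational curves, and $G$
acts freely on $T'$.
\item[(b)] $m=3$ and $\tilde T\to Z'$ has a fiber of type $I_0^*$. Three
of its tails are permuted cyclically and are contracted to
non-Gorenstein points of $X'$. The central curve is not contracted and
has two $G$-fixed points. One of them is a smooth point of $T'$, and the
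other lies on the fourth tail.
\end{itemize}
\end{lemma}
\begin{proof}
Since $K_{\tilde T}\sim0$, the elliptic fibration $\tilde T\to Z'$ is
relatively minimal, and its central fiber is not multiple. Every
non-Gorenstein point of $X'$ lies on $T'$. The preimage of $T'$ in the
index-one cover is normal, because the pair is plt. So $K_{X'}|_{T'}$ is
not Cartier at such a point, and $T'$ is singular there.

An extra point therefore yields $m$ disjoint connected curves in the
central fiber, permuted freely by $G$. Thus $G$ acts faithfully on the
dual graph. By Kodaira's classification the type is $I_n$, $I_n^*$ or
$IV^*$. For $I_n$ the group acts by rotations, which gives (a).

Suppose that $g\in G$ fixes a point lying on only one component, of
multiplicity $k$. Near this point $s$ is a unit times the $k$th power of
a semi-invariant coordinate. Hence the order of $g$ is prime to $k$.
This excludes $IV^*$, where $m=3$ and the triple component has such a
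point.

For $I_n^*$ there are two options. The first is that $m=4$ and $G$
permutes the four tails cyclically. Then the involution of $G$ has such
a fixed point on a double component that carries tails, which is
impossible. The second is that $m=3$ and $n=0$, which gives (b).
\end{proof}

In the next lemma, equations and differential forms are taken on the
index-one cover.

\begin{lemma}\label{conormal}
Let $T\in|H+jF|$, where $j\not\equiv-1\bmod m$, have no component in
$F$. Then every irreducible curve $W\subset T\cap F$ is isomorphic to
$\PP^1$.

Let $P\in W$. Suppose that $d\tau\wedge d\phi_1\wedge d\phi_2$ has order
$\ge3$ at $P$ whenever $\tau\in\mathfrak m_{X,P}$ and each $\phi_i$ is a
function on $X$ vanishing on $W$, an equation of $T$, or an equation of
$F$. Then $X$ is Gorenstein along $W\setminus\{P\}$.
\end{lemma}
\begin{proof}
The group $H^2(\OOO_F(-T))$ is dual to $H^0(\OOO_F((j+1)F))$. The latter
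is zero, because $H^0(X,jF)=H^0(X,(j+1)F)$ and $H^1(X,jF)=0$. Also
$H^1(\OOO_F)=0$. Hence $H^1$ vanishes for $\OOO_{T\cap F}$ and for all
its quotients. In particular, $W\simeq\PP^1$.

Let $\mathscr N$ be $I_W/(I_W^2+I_T+I_F)$ modulo torsion, and let
$k\le2$ be its rank. It is the kernel of a surjection from a quotient of
$\OOO_{T\cap F}$ onto $\OOO_W$. So $H^1(\mathscr N)=0$ and
$\deg\mathscr N\ge-k$.

Choose $2-k$ of the divisors $T$, $F$ whose equations have independent
differentials at the generic point of $W$, and let $D$ be their sum.
Exterior product with these differentials gives a nonzero map
$\Omega_W\otimes\det\mathscr N\to\LLL(K_X+D)$. Let $o_x$ be the order of
the image of a generator at $x$. Then
\[
-2-k\le(K_X+D)\cdot W-\sum o_x,\qquad(K_X+D)\cdot W\le0,\qquad o_P\ge3.
\]
Let $Q\in W\setminus\{P\}$ be non-Gorenstein. Then $o_Q>0$, for
otherwise the index-one cover would be smooth with an invariant
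coordinate. This forces $k=2$, so $D=0$ and $o_Q<1$. But for $k=2$ the
cokernel of our map at $Q$ has length $i_Q(1)$ in Mori's notation, and
$i_Q(1)\ge1$ at every singular point \cite[2.15]{Mo88}. Thus $o_Q\ge1$,
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}: regular fibers}\label{s-reg}
Here $F$ is regular, so $d\ge3$. At a fixed point $\pi$ is the index-one
cover, and sections of $L+iF$ are the functions that transform like
$s^i$. By vanishing and \ref{lefschetz},
\begin{equation}\label{characters}
H^0(F',\OOO_{F'}(L'))=\mathbf1+\tfrac dmR.
\end{equation}
Thus $h^0(\OOO_F(L))\ge2$, and $h^0(\OOO_F(L+iF))\ge1$ for all $i$. All
these sections lift to $X$. Fix a general $C\in|L|$, which is good by
Corollary \ref{good}. Put $D':=C'\cap F'$.

\begin{lemma}\label{free}
The curve $D'$ is smooth of genus one or is a reduced cycle of rational
curves. The group $G$ acts freely on $C'$.
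\end{lemma}
\begin{proof}
If $C'$ contains a point with nontrivial stabilizer, then $C'$ is
singular there. Otherwise its local equation would be an invariant
coordinate at a smooth point of $X'$, and the stabilizer would fix a
curve. This rules out case (b) of Lemma \ref{kodaira}. So we may assume
that there are no extra points, that is, $L$ is Cartier.

On the minimal resolution of $C'$, the bundle $L'$ is nef and has degree
$d\ge3$ on the central fiber. Proper subcurves of this fiber have
$p_a\le0$, so $L'$ is free on it \cite[Theorem 1.1]{CFHR}. Sections lift
to $C'$ and then to $X'$, and hence $|L'|$ is free. Averaging over $G$
shows that fixed points are not in $\Bs|L|$. So $G$ has no fixed point
on $C'$. A cyclic group acting on an additive Kodaira fiber has a fixed
point. Therefore the fiber is of type $I_n$ with $n\ge0$.

Points of $C'$ with nontrivial stabilizer are now nodes of $D'$. Since
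$L'$ has positive degree on every component of $D'$, its sections take
arbitrary prescribed values at the nodes. After lifting and averaging,
we see that the images of the nodes are not in $\Bs|L|$. As $C$ is
general, it contains no special point.
\end{proof}

By inversion of adjunction $(X',F'+C')$ is lc near $C'$. Every curve in
$F'$ meets $C'$. So $F'$ is reduced, Cohen--Macaulay, and nodal in
codimension one, and the same holds for $F$.

Let $\Sigma$ be the union of the double curves of $F'$. Let
$\nu\colon S\to F$ and $\nu'\colon S'\to F'$ be the normalizations, with
conductor curves $\Lambda\subset S$ and $\Lambda'\subset S'$. Then
$K_S+\Lambda\sim-\nu^*L$, and the ideal of $\Sigma$ in $F'$ is
$\nu'_*\OOO_{S'}(-\Lambda')$ \cite[5.2]{Ko}.

\begin{lemma}\label{star}
$F$ is irreducible. If $F'$ is not normal, then $m=3$ and $(S,\Lambda)$
is not plt. In this case $\Sigma$ consists of three smooth rational
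curves $\Gamma_i$ with $C'\cdot\Gamma_i\le1$. They are permuted by $G$
and pass through a $G$-fixed point $P'$ with independent tangent
directions.
\end{lemma}
\begin{proof}
We may assume $\Sigma\ne\varnothing$. By \ref{surfaces}(a),
$\OOO_{S'}(-\Lambda')$ has no higher cohomology. So $\Sigma$ is
connected and $H^1(\OOO_\Sigma)=0$. Thus $\Sigma$ is a tree of smooth
rational curves, with independent tangent directions at each junction.

Let $\Gamma$ be a component of $\Sigma$, and let $\bar\Gamma$ be the
normalization of a component of $\Lambda'$ over it. Adjunction for
$K_{S'}+\Lambda'+\nu'^*C'\sim0$ gives an effective integral different of
degree $\le2$ on $\bar\Gamma$. It contains every point over
$\Gamma\cap C'$.

The different also contains every point over a junction $x\in\Gamma$.
Indeed, $F'$ is locally connected in codimension one. So one of its
analytic branches at $x$ contains both $\Gamma$ and another component of
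$\Sigma$. On the normalization of this branch, $(S',\Lambda')$ is not
plt. The claim follows, since the different is invariant under the
involution that exchanges the two sheets over $\Gamma$
\cite[5.12]{Ko}. We also see that $x\notin C'$, as the pair is lc along
$C'$.

Hence $\Gamma$ has at most two points that are junctions or lie on $C'$.
It has at least one point on $C'$. If $\Sigma=\Gamma$, then
$\Gamma\cap C'$ contains an orbit of $m\ge3$ points, which is
impossible. So all components pass through a single junction $P'$, which
is fixed by $G$, and each meets $C'$ at one point. The degree of the
different gives $C'\cdot\Gamma\le1$.

By Lemma \ref{free}, $G$ permutes the components freely. So
$T_{P'}\Sigma$ is a multiple of $R$. By \ref{terminal} this is possible
only if $m=3$, there are three components, and $\dim T_{P'}X'=4$.

Finally, distinct components of $F$ can meet only along $\pi(\Sigma)$.
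This curve meets the cycle $C\cap F=D'/G$ in one point, and removing one
point does not disconnect a cycle. Therefore $F$ is irreducible.
\end{proof}

\begin{proposition}\label{noextra}
There are no extra points. Consequently, $X'$ is Gorenstein.
\end{proposition}
\begin{proof}
Let $Q$ be an extra point. Then $Q\in\Bs|L|$, and $F$ is singular at
$Q$. Take general $C_1,C_2\in|L|$ and put
$\Theta:=\frac12\nu^*(C_1+C_2)$. Then $K_S+\Lambda+\Theta\sim_\QQ0$. The
non-klt locus of this pair lies in the union of $\Lambda$,
$\nu^{-1}\Bs|L|$ and a finite set.

If $F$ is normal at $Q$, then $Q$ lies in this locus. Indeed, take an
exceptional curve of the minimal resolution over $Q$. Its log
discrepancy for each pair $(S,\Lambda+\nu^*C_i)$ is an integer less than
$1$.

Suppose that $F'$ is normal. By \eqref{characters}, $\pi^{-1}\Bs|L|$ is
a proper closed subset of the cycle $D'$. A nontrivial rotation
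preserves no connected component of such a subset. Hence the $m$ points
over $Q$ lie in different connected components of $\Nklt(F',\Theta')$.
Since $m\ge3$, this contradicts \ref{surfaces}(b).

Suppose that $F'$ is not normal. Put $W:=\pi(\Sigma)$ and $P:=\pi(P')$.
Near $P'$ write $X'=\{h=0\}\subset\CC^4$ with $h\in\mathfrak m^2$. The
linear parts of functions vanishing on $\Sigma$ form a line. By
\ref{terminal} its character is nontrivial. Choose $i\in\{1,2\}$ so that
$s^i$ has the other nontrivial character. By \eqref{characters} there is
$T\in|L+iF|$ not containing $F$.

The linear part of the equation of $T$ may or may not be zero. If it is
nonzero, then it does not vanish on $T_{P'}\Sigma$, so $T\not\supset W$.
Since $T\cdot W\le1$, the divisor $T$ then meets $W$ only at $P$. Hence
$X$ is Gorenstein along $W\setminus\{P\}$.

If the linear part is zero, then $T\supset W$, again because
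$T\cdot W\le1$. We check the hypothesis of Lemma \ref{conormal}. A form
involving $ds$ vanishes on $W$, since $F$ is singular along $W$. In the
remaining cases $\phi_1,\phi_2\in\mathfrak m^2$, so the Jacobian of
$(h,\tau,\phi_1,\phi_2)$ lies in $\mathfrak m^3$. Thus once more $X$ is
Gorenstein along $W\setminus\{P\}$.

In both cases $Q\notin W$ and $L$ is Cartier near $W\simeq\PP^1$. The
kernel of $\OOO_F(L)\to\OOO_W\otimes\OOO_X(L)$ is
$\nu_*\OOO_S(K_S+2\nu^*L)$, which has no $H^1$. So $\Bs|L|$ is disjoint
from $W$, and $\Nklt(S,\Lambda+\Theta)$ is disconnected. But
$(S,\Lambda)$ is not plt along $\Lambda$, so there are infinitely many
non-klt places. This contradicts \ref{surfaces}(b).
\end{proof}

\begin{corollary}\label{duval}
If $m\ge4$, then $F'$ and $F$ are del Pezzo surfaces with Du Val
singularities. If $m\ge5$, then $F'$ is smooth.
\end{corollary}
\begin{proof}
The surface $F'$ is normal and Gorenstein with $-K_{F'}$ ample. By
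\cite{HW} it has Du Val singularities or is a cone over an elliptic
curve. In the second case the vertex is fixed by $G$, and the sections
of $L'|_{F'}$ vanishing there inject into the cotangent space. By
\eqref{characters} this space then contains $R$, contrary to
\ref{terminal}. So $F'$ is Du Val. Since $K_F=-L|_F$ is Cartier, $F$ is
Du Val too.

Let $m\ge5$. Then $K_F^2=1$, so the Milnor numbers of $F$ add up to at
most $8$. There are special points of indices $2,3,6$, or of indices
$5,5$. The latter two are distinct points because $b_1\ne\pm b_2$.

At a special point of index $r$ the local class group of $F$ has an
element of order $r$. For $r\in\{2,3,5,6\}$ this makes the Milnor number
at least $r-1$, with equality only for $A_{r-1}$. Hence the
singularities of $F$ are exactly $A_1+A_2+A_5$ or $2A_4$, and $F'$ is
smooth.
\end{proof}

\begin{lemma}\label{elephant}
A general $T\in|H|$ is good.
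\end{lemma}
\begin{proof}
By \eqref{characters}, $T\not\supset F$. By Corollary \ref{good} it is
enough to show that $T'$ is Du Val at each $G$-fixed point $P'$. For
$m\ge4$ this holds for the member $F+C$, and hence for a general member.

Let $m=3$. An ample line bundle of degree $\ge3$ on $D'$ is normally
generated. So $L'$ is very ample over $Z'$. Therefore the equation of
$T'$ has a general linear part with the character of $s$. If $X'$ is
smooth at $P'$, then so is $T'$.

Otherwise we use the normal forms of \cite{Mo85}, in coordinates
$x,y,z,u$ with the characters of $s,s^2,s,1$. The surface $T'$ is given
by $z=\lambda x+\cdots$ with $\lambda$ general. In the case $cA/3$ the
equation of $X'$ is $xy+\phi(z^3,u)$. By the equivariant splitting
lemma, $T'\simeq\{xy+\psi(u)=0\}$. Here $\psi\ne0$, since $P'$ is an
isolated fixed point. In the case $cD/3$ the equation is
$u^2+y^3+c(x,z)+\cdots$, where $c$ is a nonzero cubic form and the
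omitted terms have degree $\ge4$. Then $T'$ has a point of type $D_4$.
\end{proof}

This proves (i)--(iii) of Theorem \ref{main} for regular fibers.

\section{Proof of Theorem \ref{main}: irregular fibers}\label{s-irr}
Now $m=3$. All special points are fixed and are cyclic quotient points.
At such a point $P$ we choose coordinates $x,y,z$ on the index-one cover
so that sections of $H$ are the functions of weight $1$. Table
\ref{table} gives the following data:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|c|c}
&\multicolumn{2}{c|}{I_{3,6}}&I_9,\ q=3&I_9,\ q=6\\ \hline
P&\frac13(1,2,1)&\frac16(1,5,1)&\frac19(5,4,1)&\frac19(2,7,1)\\
\text{weight of }F&2&2&6&3
\end{array}
\]
Let $\III_P\subset\OOO_X(H)$ be the sheaf of sections with no linear
term at $P$. Our first goal is to show that a general $T\in|H|$ is good.

\begin{lemma}\label{nonreduced}
If $F$ is not reduced, then a general $T\in|H|$ is good.
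\end{lemma}
\begin{proof}
Let $F_1$ be a component of $F$ with coefficient $k\ge2$. Put
$\Delta:=\frac1nM$, where $M$ is a general member of a very ample system
$|nH|$ with $n\ge2$. The pair $(X,\Delta)$ is terminal.

Take a $\QQ$-factorialization, run the MMP for $F-kF_1$ over $Z$, and
pass to the anticanonical model $Y$. The map $X\dashrightarrow Y$
contracts exactly the components of $F$ other than $F_1$. The pair
$(Y,\Delta_Y)$ is canonical, and these components are precisely its
exceptional divisors of discrepancy $0$. Call them crepant. They have
positive order on $\Delta_Y$, because $|nH|$ is birational on each of
them. Hence $Y$ is terminal.

Thus $Y$ is a del Pezzo bundle with a fiber $3kF_Y$, and so $k=2$. By
Corollary \ref{duval}, $F_Y=S/\muu_6$ for a smooth sextic del Pezzo
surface $S$. The singular points of $Y$ are cyclic quotient points
$P_2,P_3,P_6$ of indices $2,3,6$.

By \cite{Ka}, the only terminal extremal extraction with center through
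a point $\frac1r(a,r-a,1)$ is the blowup with these weights. Let $E_r$
be its exceptional divisor over $P_r$. It follows that $E_r$ is crepant
as soon as some crepant center passes through $P_r$. The multiplicity of
$E_r$ in the fiber is $6/r$, while crepant divisors have multiplicity
divisible by $3$. So crepant centers avoid $P_3$ and $P_6$.

Let $\Delta_S\equiv-K_S$ be the pull-back of $\Delta_Y$. Invariant
curves on $S$ have degree $\ge6$, and $\Delta_S$ has a moving part. So
$\Nklt(S,\Delta_S)$ is finite. By \ref{surfaces}(b) it has at most two
points, and hence it lies over $\{P_3,P_6\}$. Therefore
$(Y,F_Y+\Delta_Y)$ is plt away from $P_3$ and $P_6$. Every crepant
divisor then has order $<1$ on $F_Y$, so its center is $P_2$. In
particular, $E_2$ is crepant.

Let $\tilde Y\to Y$ extract $E_2\simeq\PP^2$. Then $\tilde Y$ is smooth
along $E_2$, and the transform of $M$ cuts out a curve of degree $n$ on
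$E_2$. A further crepant center would give a point, independent of $M$,
at which this curve has multiplicity $n$. This is impossible, as $|nH|$
is birational on $E_2$. So $X$ and $\tilde Y$ are isomorphic in
codimension one.

By Lemma \ref{elephant} there is a good $T_Y\in|-K_Y|$. Its order along
$E_2$ lies in $\frac12+\ZZ$ and is less than $\frac32$, so it equals
$\frac12$. The transform of $T_Y$ is therefore a good member of $|H|$.
Goodness is an open condition.
\end{proof}

From here through Proposition \ref{irr-good} we assume that $F$ is
reduced. For a smooth curve $W\subset F$ put $w(D):=\sum w_P(D)$, where
$P$ runs over the special points of $W$.

\begin{lemma}\label{curves}
Let $B$ be admissible with $\dim\Nklt(X,B)=1$. Let $W$ be a component of
$\Nklt(X,B)$ through a special point. Then $W\simeq\PP^1$, and one of
the following holds.
\begin{itemize}
\item[(a)] The type is $I_{3,6}$. We have $w(H+jF)=\frac12$ for $j=0$ or
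$j=-1$, and $w(H+jF)\ge\frac32$ for some other $j$.
\item[(b)] The type is $I_9$, the coordinate $z$ has order $\frac13$,
and $w(H+jF)\ge\frac43$ for some $j$.
\item[(c)] The special point is $\frac19(2,7,1)$, and $x,y,z$ have
orders $\frac13,\frac23,\frac23$.
\end{itemize}
Call $W$ \emph{bad} if {\rm(c)} holds and $\deg\LLL(H)=-1$. If $W$ is
not bad, then $\LLL(H)$ or $\LLL(H-F)$ has a nonzero section.
\end{lemma}
\begin{proof}
The sheaf $\OOO_W$ is a quotient of $\QQQ(B;0)$, and $\LLL(D)$ is a
quotient of $\QQQ(B;D)$. By \eqref{vanish}, $W\simeq\PP^1$ and
$\deg\LLL(D)\ge-1$ for $D=jF$ and $D=H+jF$. Then \eqref{degree} gives
\[
w(F)=w(-F)=1.
\]
At a special point there is $\kappa\in\frac1r\ZZ/\ZZ$ such that a
function of weight $i$ has order $\equiv i\kappa$, when this order is
finite. As $W$ is smooth, some invariant monomial has order $1$. Its
degree is at least $2$, so $\kappa\ne0$.

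Consider type $I_{3,6}$, with special points $P_3$ and $P_6$. If $W$
contains only one of them, then $2\kappa=0$. So this point is $P_6$ and
$\kappa=\frac12$. The invariant monomial of order $1$ is $xy$ or $zy$,
and hence $w(H)=\frac12$. Monomials of weight $3$ have degree $\ge3$, so
$w(H+F)\ge\frac32$.

If $W$ contains both points, then for one choice of sign
\[
w_{P_6}(\pm F)=w_{P_3}(\mp F)=\tfrac13.
\]
Monomials of weight $\pm2$ at $P_6$ have degree $\ge2$. So a coordinate
of weight $\pm1$ has order $\frac16$ there. The divisors $H$ and $H-F$
have weights $1$ and $-1$ at both points. One of them therefore has
$w=\frac13+\frac16$, and the other has $w\ge\frac23+\frac56$. This
proves (a).

For type $I_9$ we have $\kappa=\pm\frac13$, and there are monomials of
order $1$ of each of the weights $0,3,6$.

If $\kappa=\frac13$, then the monomials of order $1$ are among $xy$,
$xz$ and the cubics in $y,z$. Those of weight $6$ are divisible by $z$.
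So $z$ has order $\frac13$. Among the weights $1,4,7$, the one that is
not the weight of $y$ or $z$ has $w\ge\frac43$. This is (b).

If $\kappa=\frac23$, then they are among $x^3,xy,xz$. All three must
occur and must have distinct weights. This is (c).

For the last assertion, note that $\deg\LLL(H+jF)+w(H+jF)$ does not
depend on $j$, and that all these degrees are at least $-1$.
\end{proof}

\begin{lemma}\label{lifting}
Let $B$ be admissible. Suppose that $N:=\Nklt(X,B)$ has dimension $\le1$
and has no bad components. Let $P$ be a special point with
$\JJJ(B;H)\subset\III_P$. Then some global section of $H$ has a nonzero
linear term at $P$.
\end{lemma}
\begin{proof}
If $N$ is finite, this follows from \eqref{vanish}. Otherwise $N$ is a
connected curve. Let $\lambda>0$ be minimal with
$\JJJ(\lambda B;H)\subset\III_P$. For a union $Y$ of components of $N$
put
\[
B_Y:=(\lambda-\epsilon)B+\delta M,\qquad0<\epsilon\ll\delta\ll1,
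\]
where $M\in|nH|$, $n\gg0$, is a general member containing $Y$. This
divisor is admissible. On a fixed log resolution, $\JJJ(B_Y;D)$ is
defined by the inequalities $v(\sigma)+A(v)\ge\lambda v(B)$, which are
required to be strict when the center of $v$ lies in $Y$.

Start from $Y=\varnothing$ and add the components through $P$ one at a
time. At the end the stalk at $P$ is that of $\JJJ(\lambda B;H)$. So at
some step $Y\subset Y\cup W$ we have
\[
\JJJ(B_Y;H)\not\subset\III_P,\qquad\JJJ(B_{Y\cup W};H)\subset\III_P.
\]
Put $\GGG(D):=\JJJ(B_Y;D)/\JJJ(B_{Y\cup W};D)$. This sheaf is supported
on $W$. By vanishing, $H^1(\GGG(jF))=0$ and sections of $\GGG(H)$ lift
to $X$. Taking the linear term defines a nonzero map
$\ell\colon\GGG(H)\to\OOO_X(H)/\III_P$. It suffices to find a global
section on which $\ell$ does not vanish.

By Lemma \ref{curves}, $\LLL(H+jF)$ has a nonzero section for $j=0$ or
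$j=-1$. Multiplication by it gives a map
$\alpha\colon\GGG(-jF)\to\GGG(H)$. This map is well defined, since a
section vanishing on $W$ has positive order at each valuation centered
in $W$. Its cokernel has finite length, and its image has no $H^1$. So
$H^0(\GGG(H))$ surjects onto the cokernel, and we are done if
$\ell\alpha=0$.

For $j=-1$ both factors vanish at $P$, so $\ell\alpha=0$. Suppose that
$j=0$ and $\ell\alpha\ne0$. Then $\JJJ(B_Y;0)$ contains a unit at $P$,
that is, $(X,B_Y)$ is klt at $P$. Consequently $\OOO_X(H)/\III_P$ is a
quotient of the line bundle $\LLL(H)$. There is thus only one coordinate
of weight $1$, so the type is $I_9$. By Lemma \ref{fixed}, $(X,B_Y)$ is
klt everywhere. Then $\alpha(1)$ is the required section.
\end{proof}

\begin{lemma}\label{component}
Let $\Delta\equiv cH$, where $c<1$, be effective. Suppose that
$(X,\Delta)$ is klt off $F$ and lc off the special points. Then a
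component $V$ of $F$ with coefficient $1$ in $\Delta$ is not a fixed
component of $|H|$.
\end{lemma}
\begin{proof}
No non-special point $x$ is an lc center. Otherwise take a general
$M\in|nH|$ through $x$. For $0<\epsilon\ll\delta\ll1$, the admissible
divisor $(1-\epsilon)\Delta+\delta M$ has a finite non-klt locus
containing $x$. This contradicts Lemma \ref{fixed}.

Pass to a small $\QQ$-factorialization $\hat X\to X$ on which $-V$ is
nef over $X$. We keep the notation for the transforms and write
$K=K_{\hat X}$. The morphism is an isomorphism near the special points.
The surface $V$ is nodal in codimension one. Its double curves are lc
centers, so they are not contracted on $X$, and $K$ is negative on them.

We claim that $H^1(\OOO_V(K))=0$. Let $\nu\colon S\to V$ be the
normalization. The sheaf $\OOO_V(K)$ is Cohen--Macaulay. So it embeds in
$\nu_*\OOO_S(\nu^*K)$ with a cokernel $\mathscr C$ that has no nonzero
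subsheaf of finite length. A section of $\mathscr C$ is determined by
the differences of its values on the two branches along the double
curves. A sufficiently divisible power of such a difference is a regular
section of a positive multiple of $K$ on the normalized double curve.
Hence it is zero. So $H^0(\mathscr C)=0$, and the claim follows from
\ref{surfaces}(a). In particular, $\chi(\OOO_V(K))\ge0$.

Compactify $\hat X$. Consider a basket point $Q$ of type
$\frac1r(1,-1,b)$ with $D\sim iK$ near $Q$. Put
$\beta_Q(D):=\overline{bi}(r-\overline{bi})/2r$, where the bar denotes
the residue modulo $r$. This function of $D$ is even and subadditive.
The orbifold Riemann--Roch formula \cite{Re} gives
\[
\chi(D+K)-\chi(D)=\tfrac12K\cdot D^2+\sum\beta_Q(D)+\mathrm{const}.
\]
Applying this to $D=0$, $-V$, $-K$, $-K-V$, we obtain
\begin{multline*}
\chi(\OOO_V(-K))-\chi(\OOO_V(K))=K^2\cdot V+K\cdot V^2\\
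+\sum\bigl(\beta_Q(K+V)+\beta_Q(V)-\beta_Q(K)\bigr).
\end{multline*}
The right side is positive, since $K^2\cdot V>0$ and
$K\cdot V^2=H\cdot V\cdot(F-V)\ge0$. Also $H^2(\OOO_V(H))$ is a quotient
of $H^2(\hat X,H)=0$. Hence $H^0(\OOO_V(H))\ne0$.

Finally, put $B:=(1-\epsilon)(\Delta-V)$ with $0<\epsilon\ll1$. Its
non-klt locus is finite, and
\[
H-V-K-B\equiv(2-c+c\epsilon)H-\epsilon V
\]
is nef and big over $Z$. Therefore $H^1(\hat X,H-V)=0$, and sections of
$\OOO_V(H)$ lift.
\end{proof}

\begin{corollary}\label{mobile}
The linear system $|H|$ has no fixed components.
\end{corollary}
\begin{proof}
If $(X,F)$ is lc off the special points, apply Lemma \ref{component}
with $\Delta=F$.

Otherwise, by Lemma \ref{fixed}, $N:=\Nklt(X,\gamma F)$ is a connected
curve through a special point for some $\gamma<1$. The higher direct
images of $\OOO_X(K_X+jF)$ and of $\JJJ(\gamma F;K_X+jF)$ are torsion
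free \cite[1-2-7]{KMM}. The first direct images vanish at the generic
point of $Z$. Hence $H^1(\QQQ(\gamma F;K_X+jF))=0$.

Let $W$ be a component of $N$ through a special point $P$. By
\eqref{degree} we get $w(K_X+jF)<1$ for all $j$. This excludes case (a)
of Lemma \ref{curves}, where $K_X\sim H-F$ near the special points. It
also excludes (c), where the weights $5$ and $8$ have $w\ge\frac43$.

So we are in case (b). Sections of $H$ vanishing on $W$ then have no
linear term. By Lemma \ref{lifting}, a general $T\in|H|$ has a nonzero
linear term at the unique special point $P$. Thus $(X,T)$ is plt at $P$.

Suppose that $|H|$ has a fixed component. By Corollary \ref{good},
$P\in N(T)$. So near $P$ the divisor $T$ coincides with a fixed
component $V$. For $0<\lambda\ll1$ put
$\Delta:=(1-\lambda)T+\lambda F$. It contains $V$ with coefficient $1$,
and $(X,\Delta)$ is plt at $P$. By Lemma \ref{fixed}, applied to
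$(1-\epsilon)\Delta$, the pair is lc everywhere. This contradicts Lemma
\ref{component}.
\end{proof}

\begin{proposition}\label{irr-good}
A general $T\in|H|$ is good.
\end{proposition}
\begin{proof}
First we show that there are no bad curves. A bad curve $W$ lies in $T$.
Give $x,y,z$ the degrees $\frac13,\frac23,\frac23$. For the weights
$0$, $3$, $1$ the nonconstant monomial of least degree is unique. It is
$xy$, $xz$, $z$ respectively, and it does not vanish on $W$.

Hence every $\tau\in\mathfrak m_{X,P}$ has degree $\ge1$. Invariant
functions vanishing on $W$ have degree $\ge2$, and so does the equation
of $F$. The equation of $T$ has degree $\ge\frac53$. So the Jacobians in
Lemma \ref{conormal} have order at least $1+2+\frac53-\frac53=3$. By
that lemma and Corollary \ref{mobile}, $X$ is Gorenstein along
$W\setminus\{P\}$. Then \eqref{degree} gives $H\cdot W=-1+\frac23<0$,
which is absurd.

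Now suppose that $T$ is not good. By Corollaries \ref{good} and
\ref{mobile}, there is a special point $P=\frac1r(a,r-a,1)$ at which no
global section of $H$ has a linear term. Let $v$ be the monomial
valuation with these weights. Then
\[
A(v)=1+\tfrac1r,\qquad v(T)\ge1+\tfrac1r,\qquad v(F)\ge\tfrac2r.
\]
The divisor $B:=(1-\epsilon)T+\frac23F$ is admissible, and
$\dim\Nklt(X,B)\le1$. Moreover $v(B)>A(v)+\frac1r$, so
$\JJJ(B;H)\subset\III_P$. This contradicts Lemma \ref{lifting}.
\end{proof}

\begin{discussion}\textbf{End of the proof of (i) and (ii).}
Assertion (ii) follows from Lemma \ref{nonreduced} and Proposition
\ref{irr-good}. Suppose that there is an extra point, and apply Lemma
\ref{kodaira} to a general $T\in|H|$. Since $T$ contains the special
points, case (b) holds. There are two fixed points, so the type is
$I_{3,6}$.

The point of $X'$ over the point of index $6$ is not Gorenstein. So the
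fourth tail is contracted to it. Thus $T'\cdot F'=2W'$, where $W'$ is
the central curve. It passes through four points of type $A_1$ on $T'$,
and $H'|_{T'}$ is not Cartier at any of them. Hence $H'\cdot W'\in\ZZ$,
and $d=2H'\cdot W'$ is even. So $d=6$. The Riemann--Roch computation in
\cite[\S3 and Table 2]{MP} gives
\[
h^0(\OOO_F(H))=\tfrac{d+1}3+\tfrac23=3.
\]

On the other hand, $T\cdot F=2W$ with $W$ irreducible. The divisor $T$
is ample and the coefficients of $F$ are coprime. So $F$ is reduced and
has at most two components. By Bertini's theorem the multiple curve $W$
lies in $\Bs|H|$. Hence $|H|$ has no moving part on any component of
$F$. All sections of $\OOO_F(H)$ lift to $X$, so $h^0(\OOO_F(H))\le2$.
This contradiction proves (i).\qed
\end{discussion}

\section{Examples}\label{s-ex}
The first example is a base change of \cite[Example 5.6]{MP}.

\begin{example}\label{ex-two}
Let $k\ge1$ be odd. Define $X'\subset\PP(1,1,1,2,2)\times\CC_s$ by
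\[
y_1^2-y_2^2=x_1^4+x_2^4+x_3^4,\qquad s^ky_2=x_1^2+x_2^2+x_3^2.
\]
The fiber $s=0$ is smooth except at the two points with $x_1=x_2=x_3=0$.
Near each of them
\[
X'\simeq\{s^k=x_1^2+x_2^2+x_3^2\}/\muu_2,
\]
where $\muu_2$ changes the signs of the $x_i$. This is a terminal point
whose basket consists of $k$ points of index $2$. So near $s=0$ we have
a del Pezzo bundle of degree $2$.

The involution changing the signs of $x_3$, $y_2$ and $s$ interchanges
the two singular points. Its fixed locus consists of the four smooth
points with $s=x_3=y_2=0$. The quotient is a del Pezzo bundle with
$m_o=2$ and $\B(F_o)=(2,2,2,2)$, while $\B$ has $k+4$ points.
\end{example}

\begin{example}\label{ex-weak}
Take any del Pezzo bundle and blow up a general point of $F_o$ with
weights $(1,1,r)$. The result is a weak del Pezzo fibration in the sense
of \cite{MP}, with the same $m_o$ and the same $\B(F_o)$. Its basket has
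an additional point of index $r$.
\end{example}

\section{On fibers of multiplicity $5$ and $6$}\label{s-56}
\begin{proof}[Proof of Theorem \ref{main}\,{\rm(iv)}]
By Corollary \ref{duval}, $X'\to Z'$ is a smooth family, and its central
fiber $S$ is the del Pezzo surface of degree $m$. Since $H^1(S,T_S)=0$,
the scheme $\operatorname{Isom}_{Z'}(S\times Z',X')$ is smooth over $Z'$
at the identity of $S$. Let $G$ act diagonally on $S\times Z'$. It then
acts on this scheme and fixes the identity. Linearizing the action
there, we find an equivariant analytic section. Thus
$X'\simeq S\times Z'$ equivariantly near $S$.

Let $g\in G$ be the generator that multiplies $s$ by $e^{2\pi i/m}$. It
remains to see that $g$ is determined up to conjugacy in
$\operatorname{Aut}(S)$. For $m=5$ we have
$\operatorname{Aut}(S)=\mathfrak S_5$, where all elements of order $5$
are conjugate.

For $m=6$ the group $\operatorname{Aut}(S)$ is the semidirect product of
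$(\CC^*)^2$ and the symmetry group of the hexagon of $(-1)$-curves. The
element $g$ has exactly one fixed point, so its trace on
$\operatorname{Pic}(S)$ is $-1$. Hence it acts on the hexagon by a
rotation $\rho$ of order $6$. The two such rotations are conjugate. All
lifts of $\rho$ are conjugate under the torus, since $\rho-1$ is
invertible on the character lattice. This proves uniqueness. Both germs
exist by \cite[Example 5.2]{MP}.
\end{proof}

\begin{thebibliography}{CFHR}
\bibitem[BFQ]{BFQ} P. Baum, W. Fulton, G. Quart,
\emph{Lefschetz--Riemann--Roch for singular varieties}, Acta Math.
\textbf{143} (1979), 193--211.
\bibitem[Bi]{Bi} C. Birkar, \emph{On connectedness of non-klt loci of
singularities of pairs}, arXiv:2010.08226.
\bibitem[CFHR]{CFHR} F. Catanese, M. Franciosi, K. Hulek, M. Reid,
\emph{Embeddings of curves and surfaces}, Nagoya Math. J. \textbf{154}
(1999), 185--220.
\bibitem[HP]{HP} P. Hacking, Yu. Prokhorov, \emph{Smoothable del Pezzo
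surfaces with quotient singularities}, Compos. Math. \textbf{146}
(2010), 169--192.
\bibitem[HW]{HW} F. Hidaka, K. Watanabe, \emph{Normal Gorenstein
surfaces with ample anti-canonical divisor}, Tokyo J. Math. \textbf{4}
(1981), 319--330.
\bibitem[Ka]{Ka} Y. Kawamata, \emph{Divisorial contractions to
$3$-dimensional terminal quotient singularities}, Higher-dimensional
complex varieties (Trento, 1994), de Gruyter, 1996, 241--246.
\bibitem[KMM]{KMM} Y. Kawamata, K. Matsuda, K. Matsuki,
\emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math.
\textbf{10} (1987), 283--360.
\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Singularities of the minimal model
program}, Cambridge Univ. Press, 2013.
\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge Univ. Press, 1998.
\bibitem[Mo85]{Mo85} S. Mori, \emph{On $3$-dimensional terminal
singularities}, Nagoya Math. J. \textbf{98} (1985), 43--66.
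\bibitem[Mo88]{Mo88} S. Mori, \emph{Flip theorem and the existence of
minimal models for $3$-folds}, J. Amer. Math. Soc. \textbf{1} (1988),
117--253.
\bibitem[MP]{MP} S. Mori, Yu. Prokhorov, \emph{Multiple fibers of del
Pezzo fibrations}, Proc. Steklov Inst. Math. \textbf{264} (2009),
131--145; arXiv:0806.3809.
\bibitem[Pr15]{Pr15} Yu. Prokhorov, \emph{A note on degenerations of del
Pezzo surfaces}, Ann. Inst. Fourier \textbf{65} (2015); arXiv:1108.5051.
\bibitem[Pr21]{Pr21} Yu. Prokhorov, \emph{Effective results in the
three-dimensional minimal model program}, arXiv:2108.13052.
\bibitem[Re]{Re} M. Reid, \emph{Young person's guide to canonical
singularities}, Proc. Sympos. Pure Math. \textbf{46} (1987), 345--414.
\bibitem[Sa]{Sa} F. Sakai, \emph{Weil divisors on normal surfaces}, Duke
Math. J. \textbf{51} (1984), 877--887.
\bibitem[Sh]{Sh} V. V. Shokurov, \emph{$3$-fold log flips}, Izv. Ross.
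Akad. Nauk Ser. Mat. \textbf{56} (1992), 105--203.
\end{thebibliography}
\end{document}
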